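\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Zp}{\Z_{(p)}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ov}{\overline}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\Fr}{\operatorname{Fr}}

\title{Integral cohomology of Oeljeklaus-Toma manifolds}
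\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Istrati and Otiman computed the de Rham and twisted cohomology of an Oeljeklaus-Toma (OT) manifold $X(K,U)$ by showing that a Leray-Serre spectral sequence degenerates over $\C$. We extend their theorem to integer coefficients. In degree $l$, the second page gives the correct answer at every prime $p>\min(l,s,e)$, where $s$ is the number of real places of $K$ and $e$ is the largest ramification index of $p$. This range is optimal: for every prime $p$ there is a counterexample with $l=s=e=p$. We also express the torsion in all degrees through explicit ideals, away from the primes whose square divides the discriminant of $K$. As applications, we show that the second page gives the integral cohomology of a suitable finite cover of any OT manifold, and we compute the growth of torsion in the covers $X(K,U^m)$.
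\end{abstract}

\maketitle

\section{Introduction}

To a number field $K$ with $s\geq 1$ real and $t\geq1$ complex places, and to a suitable group of units $U\cong\Z^s$, Oeljeklaus and Toma \cite{OT} attached a compact non-K\"ahler manifold $X=X(K,U)$. It is a torus bundle over a torus, with fundamental group $O_K\rtimes U$, and its topology reflects the arithmetic of the pair $(K,U)$.

With complex coefficients, the cohomology of $X$ is well understood. Istrati and Otiman \cite{IO} proved that the Leray-Serre spectral sequence of the bundle degenerates at the second page, and expressed the Betti and twisted Betti numbers through multiplicative relations between the embeddings of $U$. The Dolbeault cohomology was then found by Otiman and Toma \cite{OtT} (see also Kasuya \cite{Ka}), and the Bott-Chern cohomology by Angella, Dubickas, Otiman and Stelzig \cite{ADOS}. Much less is known over $\Z$. The group $H_1(X,\Z)$ was determined by Braunling \cite{Br}, following Parton and Vuletescu \cite{PV}. Phan, Bui and Rahm \cite{PBR} treated Inoue surfaces, where duality reduces everything to $H_1$, and computed by machine the higher homology of some threefolds attached to $\Q(\sqrt[4]2)$. We know of no general result on the torsion in higher degrees.

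The natural integral form of the theorem of Istrati and Otiman would be
\begin{equation}\label{wish}
H_l(X,\Z)\cong\bigoplus_{a+q=l}H_a(U,\Lambda^qO_K),
\end{equation}
together with its analogue in cohomology. In Section 3 we prove both, for all local systems coming from the base, after localizing at any prime $p>\min(l,s,e(K,p))$ (Theorem \ref{thmA}). Here $e(K,p)$ is the largest ramification index of $p$ in $K$. In Section 4 we evaluate the right-hand side at the primes whose square does not divide the discriminant (Theorem \ref{thmB}). If the discriminant is squarefree, this gives all the integral homology and cohomology groups in closed form. In Section 5 we show that \eqref{wish} is false in general, and that our range is optimal: for every prime $p$, it fails at $p$ for some OT manifold with $l=s=e(K,p)=p$ (Theorem \ref{thmC}). We do not give a closed formula at the primes whose square divides the discriminant.

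The cases $p>l$ and $p>s$ of Theorem \ref{thmA} are an application of Lieberman's trick of multiplying the fiber by an integer (see \cite{Sah}). For the case $p>e(K,p)$ we let the whole multiplicative monoid of $O_K$ act. This is close to the weight arguments of Quillen \cite{Qu} and Nesterenko-Suslin \cite{NS}. Differentials for split extensions of lattices have been studied since Charlap and Vasquez \cite{CV}, and non-zero ones, for finite acting groups, appear in \cite{To} and \cite{LL}. The work closest to Section 5 is that of Petrov \cite{Pe}. He describes the first obstruction to such splittings through a Frobenius class $\alpha$ and a Bockstein, and proves non-vanishing for groups $SL_p(O_F)$. We take that mechanism from him and reprove the form we need. Our contribution there is the non-vanishing for an abelian group of units of the least possible rank, and its realization on OT manifolds.

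Section 6 contains applications. We deduce the twisted Betti numbers in positive characteristic (Corollary \ref{twisted}) and show that \eqref{wish} always holds on a finite cover (Proposition \ref{virtual}). We also determine the exponential growth rate of the torsion of $X(K,U^m)$ in every degree and dimension (Proposition \ref{growth}), which was obtained for surfaces in \cite{PBR}.

\section{Preliminaries}

\subsection{Oeljeklaus-Toma manifolds}
Let $K$ have degree $n=s+2t$ with $s,t\geq1$. Number its embeddings $\sigma_1,\dots,\sigma_n$ so that the first $s$ are real and $\sigma_{s+t+i}=\ov{\sigma}_{s+i}$. A group $U$ of totally positive units is \emph{admissible} if $(\log\sigma_1,\dots,\log\sigma_s)$ maps it isomorphically onto a lattice of $\R^s$. The group $O_K\rtimes U$ then acts affinely on $\mathbb H^s\times\C^t$ through $\sigma_1,\dots,\sigma_{s+t}$, and the quotient is the OT manifold $X=X(K,U)$ of type $(s,t)$ \cite{OT}. It is aspherical, and it fibers over the torus with fundamental group $U$, the fiber being the torus with fundamental group $O_K$. Every $U$-module is thus a local system on $X$.

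\subsection{Homology of the group of units}
Fix a basis $u_1,\dots,u_s$ of $U$. For a $U$-module, or a bounded below complex of $U$-modules $Y$, the groups $H_*(U,Y)$ are computed by the Koszul complex $Y\otimes\Lambda(\xi_1,\dots,\xi_s)$ with $\partial\xi_j=u_j-1$. There is a spectral sequence
\begin{equation}\label{ss}
E^2_{a,q}=H_a(U,H_q(Y))\Longrightarrow H_{a+q}(U,Y).
\end{equation}

\begin{lemma}\label{koszul}
Let $O$ be a principal ideal domain on which $U$ acts through a character $\chi:U\to O^*$, and let $J$ be the ideal generated by all $\chi(u)-1$. Then $H_a(U,O)$ is isomorphic to $O^{\binom sa}$ if $\chi=1$, and to $(O/J)^{\binom{s-1}a}$ otherwise.
\end{lemma}
\begin{proof}
The elements $\chi(u_j)-1$ generate $J$. After a change of the basis $(\xi_j)$ by a matrix in $GL_s(O)$, the element $\partial\xi_1$ generates $J$ and $\partial\xi_j=0$ for $j>1$.
\end{proof}

\subsection{The Leray-Serre spectral sequence and the bar complex}
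Write $L$ for the additive group of $O_K$. Let $\fa$ be the augmentation ideal of the group ring $\Z[L]$, whose basis elements we denote by $[g]$. The normalized bar complex $C$ of $L$ is
\[
C_j=\fa^{\otimes j},\qquad d(x_1\otimes\dots\otimes x_j)=\sum_{i=1}^{j-1}(-1)^i\,x_1\otimes\dots\otimes x_ix_{i+1}\otimes\dots\otimes x_j .
\]
We have $H_q(C)=\Lambda^qL$, where $g_1\wedge\dots\wedge g_q$ is represented by the antisymmetrization of $([g_1]-1)\otimes\dots\otimes([g_q]-1)$. Also $C=\Z\oplus C_+$, where $C_+$ is the part of positive degree. Every endomorphism of $L$ acts on $C$ by a chain map.

Since $X$ is homotopy equivalent to the Borel construction for the action of $U$ on the nerve of $L$, for every $U$-module $M$ we have
\begin{equation}\label{borel}
H_l(X,M)=H_l(U,C\otimes M),\qquad H^l(X,M)=H^l(U,\Hom(C,M)).
\end{equation}
The sequence \eqref{ss} for $Y=C\otimes M$ is the Leray-Serre spectral sequence of $X$.

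\begin{definition}
Let $A$ be a subring of $\Q$. A complex $Y$ of $A[U]$-modules \emph{splits} if it is isomorphic to $\bigoplus_qH_q(Y)[q]$ in the derived category of $A[U]$-modules. We say that $X$ \emph{splits over $A$} if $C\otimes A$ splits.
\end{definition}

The complex $C\otimes A$ and its homology are free over $A$. So if $X$ splits over $A$, then \eqref{borel} shows that for every $A[U]$-module $M$ the spectral sequences degenerate at the second page, and
\begin{equation}\label{formula}
H_l(X,M)\cong\bigoplus_{a+q=l}H_a(U,\Lambda^qO_K\otimes M),\qquad
H^l(X,M)\cong\bigoplus_{a+q=l}H^a(U,\Hom(\Lambda^qO_K,M)).
\end{equation}

We denote the canonical truncations by $\tau_{\geq q}$ and $\tau_{\leq q}$. Suppose that $Y$ has finitely many non-zero homology modules $H_q$, all free over $A$, and that $\tau_{\geq q+1}Y$ splits. The connecting morphism of the triangle $\tau_{\geq q+1}Y\to\tau_{\geq q}Y\to H_q[q]$ is then a class
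\begin{equation}\label{obstr}
\delta_q\in\bigoplus_{r\geq1}\Ext^{r+1}_{A[U]}(H_q,H_{q+r})=\bigoplus_{r\geq1}H^{r+1}(U,\Hom_A(H_q,H_{q+r})),
\end{equation}
and $\tau_{\geq q}Y$ splits if and only if $\delta_q=0$.

\subsection*{Notation}
The letter $p$ denotes a prime, $\Zp$ the localization of $\Z$ at $p$, and $d_K$ the discriminant of $K$. For $I\subset\{1,\dots,n\}$ we put $\sigma_I=\prod_{i\in I}\sigma_i$, regarded as a character of $U$. Let $\tilde K\subset\C$ be the normal closure of $K$. Its Galois group $G$ permutes the embeddings, hence the sets $I$, and $[I]$ denotes the orbit of $I$. Let $K_I$ be the fixed field of the stabilizer of $I$, and $O_I$ its ring of integers. Then $\sigma_I(U)\subset O_I^*$, and we define the ideal
\[
J_I=J_I(U)=(\sigma_I(u)-1\mid u\in U)\subset O_I .
\]
Binomial coefficients $\binom ab$ are zero unless $0\leq b\leq a$.

\section{The splitting of the Leray-Serre spectral sequence}

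This section is devoted to the following result.

\begin{theorem}\label{thmA}
Let $X=X(K,U)$ be an OT manifold of type $(s,t)$. If
\[
p>\min(l,s,e(K,p)),
\]
then the isomorphisms \eqref{formula} hold in degree $l$ for every $\Zp[U]$-module $M$. If $p>\min(s,e(K,p))$, then $X$ splits over $\Zp$.
\end{theorem}

In particular, \eqref{wish} holds in all degrees after inverting the primes $p\leq s$ with $e(K,p)\geq p$. Nothing needs to be inverted if $d_K$ is prime to $s!$.

In this section we write $Y=C\otimes\Zp$ and $H_q=\Lambda^qL\otimes\Zp$. For $b\in O_K$, let $\psi_b$ be the chain endomorphism of $Y$ induced by multiplication by $b$. These maps commute with each other and with $U$. They define an action on $Y$ of the monoid algebra $\mathcal R$ of $(O_K,\times)$ over $\Zp$.

\begin{lemma}\label{localize}
Let $Y'$ be an $\mathcal R$-stable subcomplex of $Y$ and let $\gamma_1,\dots,\gamma_r\in\mathcal R$. Suppose that on each non-zero $H_q(Y')$ one of the $\gamma_i$ is invertible and the others are zero. Then $Y'$ is quasi-isomorphic to a direct sum of complexes of $\Zp[U]$-modules $Y_1,\dots,Y_r$, where the homology of $Y_i$ consists of those $H_q(Y')$ on which $\gamma_i$ is invertible.
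\end{lemma}
\begin{proof}
Take $Y_i=Y'[\gamma_i^{-1}]$. Localization is exact, so $H_q(Y_i)=H_q(Y')[\gamma_i^{-1}]$, and the natural map $Y'\to\bigoplus Y_i$ is a quasi-isomorphism.
\end{proof}

The condition on ramification enters through the next lemma.

\begin{lemma}\label{comax}
Let $\fb_q\subset\mathcal R$ be the annihilator of $H_q$, for $0\leq q\leq n$. If $e(K,p)<p$, then $\fb_q+\fb_{q'}=\mathcal R$ whenever $q\neq q'$.
\end{lemma}
\begin{proof}
Let $\mathfrak m$ be a maximal ideal containing $\fb_q$. We show that $\mathfrak m$ determines $q$. The ring $\mathcal R/\fb_q$ is finite over $\Zp$, so $\mathcal R/\mathfrak m$ embeds in $\ov\F_p$. Fix an embedding, which gives a multiplicative map $\chi:O_K\to\ov\F_p$. As $H_q$ is a faithful finitely generated $\mathcal R/\fb_q$-module, $H_q/\mathfrak mH_q\neq0$. Hence $\chi$ is a composition factor of $\Lambda^q(O_K\otimes\ov\F_p)$.

For a prime $\fp\mid p$, let $e_\fp$ be its ramification index and $f_\fp$ its residue degree. Choose a ring homomorphism $\lambda_\fp:O_K\to\ov\F_p$ with kernel $\fp$. The $O_K$-module $O_K\otimes\ov\F_p$ has a full flag whose quotients are the characters $\lambda_\fp^{p^i}$, $0\leq i<f_\fp$, each repeated $e_\fp$ times. Therefore
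\[
\chi(b)=\prod_{\fp\mid p}\lambda_\fp(b)^{N_\fp},\qquad N_\fp=\sum_{i<f_\fp}m_{\fp,i}\,p^i,\qquad 0\leq m_{\fp,i}\leq e_\fp\leq p-1,\qquad \sum_{\fp,i}m_{\fp,i}=q,
\]
with the convention $0^0=1$. The functions $x\mapsto x^N$, $0\leq N\leq p^f-1$, on the field $\F_{p^f}$ are pairwise distinct; the two extreme ones differ at $x=0$. Letting $b$ be arbitrary modulo $\fp$ and equal to $1$ modulo the other primes above $p$, we see that $\chi$ determines $N_\fp$. The $m_{\fp,i}$ are the digits of $N_\fp$ in base $p$, so $\chi$ determines $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Suppose first that $p>e(K,p)$. By Lemma \ref{comax} and the Chinese remainder theorem, there are $\gamma_0,\dots,\gamma_n\in\mathcal R$ such that $\gamma_q$ is the identity on $H_q$ and is zero on the other $H_{q'}$. By Lemma \ref{localize}, $Y$ is quasi-isomorphic to a sum of complexes each having a single non-zero homology module. So $Y$ splits.

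Now let $p$ be arbitrary, and let $c\in\Z$ be a primitive root modulo $p$. The map $\psi_c$ acts on $H_q$ as $c^q$. For $i\in\Z/(p-1)$, let $\gamma_i$ be the product of the $\psi_c-c^q$ over all $1\leq q\leq n$ with $q\not\equiv i$. For $q\geq1$, it acts on $H_q$ as a unit of $\Zp$ if $q\equiv i$, and as zero otherwise. Lemma \ref{localize}, applied to $C_+\otimes\Zp$, gives
\[
Y\cong\Zp\oplus\bigoplus_{i\in\Z/(p-1)}Y_i,
\]
where $Y_i$ has homology only in the positive degrees congruent to $i$ modulo $p-1$.

If $p>s$, then for $Y_i$ only the terms with $r+1\geq p>s$ occur in \eqref{obstr}. They vanish because $U$ has cohomological dimension $s$. By descending induction on $q$, every $Y_i$ splits, and so does $Y$.

Finally, each $\tau_{\leq p-1}Y_i$ has at most one non-zero homology module, so $\tau_{\leq p-1}Y$ always splits. The complex $\tau_{\geq p}Y$ does not contribute to \eqref{borel} in degrees $l<p$. This proves \eqref{formula} for $p>l$.
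\end{proof}

\section{The integral homology}

We now make the second page explicit.

\begin{theorem}\label{thmB}
Let $X=X(K,U)$ be an OT manifold of type $(s,t)$. Let $A\subset\Q$ be obtained from $\Z$ by inverting the primes whose square divides $d_K$. For every $l$,
\[
H_l(X,A)\cong A^{b_l}\oplus\bigoplus_{[I],\ \sigma_I\neq1}\big(O_I/J_I\otimes A\big)^{\binom{s-1}{l-|I|}},
\qquad\text{where}\quad b_l=\sum_{I,\ \sigma_I=1}\binom s{l-|I|}.
\]
The same formula holds for $H^l(X,A)$, with the exponent $\binom{s-1}{l-|I|-1}$ in the torsion part. If $d_K$ is squarefree, then $A=\Z$.
\end{theorem}

The free part is the formula of \cite[Theorem 3.1]{IO}. For $l=1$ the torsion part is the group $O_K/(u-1\mid u\in U)$ of \cite{Br}, tensored with $A$.

Let $f_1,\dots,f_n$ be the primitive idempotents of $K\otimes\tilde K$, numbered so that $K$ acts on $f_i$ through $\sigma_i$. Their exterior products $f_I$, $|I|=q$, form a basis of $\Lambda^qK\otimes\tilde K$, and $gf_I=\pm f_{gI}$ for $g\in G$. Consider the algebra
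\[
\mathbb A_q=\{(a_I)_{|I|=q}\mid a_I\in\tilde K,\ g(a_I)=a_{gI}\text{ for all }g\in G\}\cong\prod_{[I],\ |I|=q}K_I .
\]
It acts by $f_I\mapsto a_If_I$. This action commutes with $G$, so it descends to $\Lambda^qK$. The resulting module is free of rank one, as one checks after tensoring with $\tilde K$. A unit $u\in U$ acts as the element $(\sigma_I(u))_I$ of the maximal order $\mathcal O_q=\prod_{[I]}O_I$.

\begin{lemma}\label{order}
If $p^2\nmid d_K$, then $e(K,p)<p$ and the lattice $\Lambda^qO_K\otimes\Zp$ is stable under $\mathcal O_q$.
\end{lemma}
\begin{proof}
The exponent of $p$ in $d_K$ is at least $\sum_{\fp\mid p}f_\fp(e_\fp-1)$, and is strictly larger if there is wild ramification. So either $p$ is unramified, or $p$ is odd and exactly one prime above it ramifies, with $e_\fp=2$ and $f_\fp=1$. In both cases $e(K,p)<p$.

Complete $\tilde K$ at a prime above $p$. Let $O'$ be the valuation ring of the completion, and $O''$ the subring fixed by inertia. It suffices to prove that $\Lambda^qO_K\otimes O''$ is stable under any $(a_I)\in\mathcal O_q$. If $p$ is unramified, this lattice is $\bigoplus O''f_I$ and all $a_I$ lie in $O''$, so we are done.

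Otherwise the inertia group is generated by an element $b\mapsto b'$ which acts on the embeddings as a transposition, say $(1\,2)$ after renumbering. Then
\[
O_K\otimes O''=P\oplus O''f_3\oplus\dots\oplus O''f_n,\qquad P=\{bf_1+b'f_2\mid b\in O'\}.
\]
Its $q$-th exterior power is a direct sum of modules $O''f_S$, $\Lambda^2P\wedge f_S$ and $P\wedge f_S$, with $S\subset\{3,\dots,n\}$. On the first two, $(a_I)$ acts by the scalars $a_S$ and $a_{\{1,2\}\cup S}$, which lie in $O''$. On the third it acts by $b\mapsto a_{\{1\}\cup S}\,b$. Each summand is therefore preserved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Both sides are finitely generated $A$-modules, so it is enough to compare them at each prime $p$ with $p^2\nmid d_K$. By Lemma \ref{order}, Theorem \ref{thmA} applies, and $\Lambda^qO_K\otimes\Zp$ is a lattice in a free $\mathbb A_q$-module of rank one, stable under $\mathcal O_q$. The rings $O_I\otimes\Zp$ are semilocal Dedekind domains, hence principal. It follows that
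\[
\Lambda^qO_K\otimes\Zp\cong\bigoplus_{[I],\ |I|=q}O_I\otimes\Zp,
\]
with $U$ acting on each summand through $\sigma_I$. Now apply Lemma \ref{koszul}, noting that the orbit $[I]$ has $[K_I:\Q]$ elements. The statement on cohomology follows from the universal coefficient theorem.
\end{proof}

\section{Non-degeneration at the remaining primes}

We show that the inequality in Theorem \ref{thmA} cannot be weakened.

\begin{theorem}\label{thmC}
For every prime $p$ and every $s\geq p$ there is an OT manifold $X(K,U)$ of type $(s,t)$, for some $t$, with $e(K,p)=p$ and with the following properties. Its Leray-Serre spectral sequence with coefficients in $\F_p$ does not degenerate at the second page, and
\[
H_p(X,\Zp)\not\cong\bigoplus_{a+q=p}H_a(U,\Lambda^qO_K\otimes\Zp).
\]
\end{theorem}

We first derive a consequence of degeneration. We then show that it fails under a congruence condition on $U$, and finally construct fields in which this condition holds.

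\subsection{A consequence of degeneration}
Let $V$ be a vector space over a field $k$ of characteristic $p$. Let $B(V)$ be the part of weight $p$ of the bar complex of the symmetric algebra $S(V)$:
\[
B_j(V)=\bigoplus_{\substack{m_1+\dots+m_j=p\\ m_i\geq1}}S^{m_1}V\otimes\dots\otimes S^{m_j}V,\qquad 1\leq j\leq p.
\]
Since $\Tor_j^{S(V)}(k,k)=\Lambda^jV$ lies in weight $j$, there is an exact sequence
\begin{equation}\label{bar}
0\to\Lambda^pV\to B_p(V)\to\dots\to B_2(V)\to B_1(V)=S^pV\to0,
\end{equation}
whose first map is antisymmetrization. The map $v\mapsto v^p$ is a linear injection $\Fr:V^{(1)}\to S^pV$, where $V^{(1)}$ is the Frobenius twist of $V$. If $U$ acts on $V$, the chain map $\Fr:V^{(1)}[1]\to B(V)$ and the quasi-isomorphism $\Lambda^pV[p]\to B(V)$ define
\[
\alpha:H_a(U,V^{(1)})\to H_{a-p+1}(U,\Lambda^pV).
\]
Up to sign, this is $\Fr_*$ followed by the connecting maps of \eqref{bar}. It is natural in $V$ and $U$, and commutes with extension of $k$. It is a homological version of the class $\alpha$ of \cite{Pe}.

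For $\ov L=L/pL$ we have $\ov L^{(1)}=\ov L$. We denote by $\beta$ the Bockstein operator on $H_*(U,Y/pY)$, for any complex $Y$ of $U$-modules which are free over $\Z$.

\begin{lemma}\label{commute}
Suppose that all differentials leaving total degree $p+1$ vanish in the Leray-Serre spectral sequence of $X$ over $\F_p$. If $z\in H_p(U,\ov L)$ and $\alpha(z)=0$, then $\alpha(\beta z)=0$.
\end{lemma}
\begin{proof}
Let $F^m\subset C_+$ be the subcomplex spanned by the $\fa^{m_1}\otimes\dots\otimes\fa^{m_j}$ with $m_i\geq1$ and $\sum m_i\geq m$. The graded ring of $\Z[L]$ for the $\fa$-adic filtration is $S(L)$. So $F^m/F^{m+1}$ is the part of weight $m$ of the bar complex of $S(L)$, and its only homology is $\Lambda^mL$, in degree $m$.

Put $D=C_+/F^{p+1}$, a complex of free abelian groups in degrees $1,\dots,p$. By the above, $H_q(D)\cong H_q(F^q/F^{q+1})$ for $1\leq q\leq p$. The antisymmetrized cycles representing $H_q(C)$ lie in $F^q$ and represent the same exterior products in $H_q(F^q/F^{q+1})$. Hence $C_+\to D$ is an isomorphism on $H_q$ for $q\leq p$. The same holds modulo $p$. Write $\ov D=D/pD$, and consider the natural maps
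\[
\pi:D\to F^1/F^2=L[1],\qquad \iota:F^p/F^{p+1}\to D .
\]
Modulo $p$, the source of $\iota$ is $B(\ov L)$.

The spectral sequence \eqref{ss} of $C/pC$ maps onto that of $\ov D$ at the second page. So in the latter, too, no differential leaves total degree $p+1$. Consequently the edge map $\pi_*:H_{p+1}(U,\ov D)\to H_p(U,\ov L)$ is surjective, and the edge map $\iota_*:H_0(U,\Lambda^p\ov L)\to H_p(U,\ov D)$ is injective.

Let $\psi$ be induced by multiplication by $1+p$ on $L$. In $\F_p[L]$ we have
\[
\psi([g])-[g]=[g]([g]-1)^p\equiv([g]-1)^p\pmod{\fa^{p+1}}.
\]
Thus $\psi-1=\iota\circ\Fr\circ\pi$ on $\ov D_1$. Moreover, modulo $p$, the map $\psi-1$ sends $\fa^{\otimes j}$ into $F^{p+j-1}$, so it vanishes on $\ov D_j$ for $j\geq2$. Therefore $\psi-1=\iota\circ\Fr\circ\pi$ on all of $\ov D$, and
\[
\psi_*-1=\iota_*\circ\alpha\circ\pi_*\quad\text{on }H_*(U,\ov D).
\]
Choose $\tilde z$ with $\pi_*\tilde z=z$. Then $(\psi_*-1)\tilde z=0$. The maps $\psi$ and $\pi$ are defined over $\Z$, so they commute with $\beta$, up to the sign coming from the shift. We get
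\[
0=\beta(\psi_*-1)\tilde z=(\psi_*-1)\beta\tilde z=\pm\,\iota_*\alpha(\beta z),
\]
and $\alpha(\beta z)=0$ by the injectivity of $\iota_*$.
\end{proof}

\subsection{The local computation}
Let $c_1,\dots,c_p$ be distinct non-zero elements of $k$. Let the generators $u_1,\dots,u_p$ of $U'=\Z^p$ act on $W=k[x]/(x^p)$ by multiplication by $1+c_jx$. Then $\Lambda^pW$ is the trivial module $k$. Also $W^{(1)}=k[y]/(y^p)$, with $u_j$ acting as $1+c_j^py$. The matrix $(c_j^i)_{1\leq i,j\leq p}$ is invertible, so the equations
\begin{equation}\label{basis}
\xi_j=\sum_{i=1}^pc_j^i\,\varepsilon_i
\end{equation}
define a new basis $\varepsilon_1,\dots,\varepsilon_p$ of Koszul generators. Put $\omega=\varepsilon_1\wedge\dots\wedge\varepsilon_{p-1}$.

\begin{lemma}\label{local}
Let $\zeta$ be a cycle of degree $p-1$ in the Koszul complex of $W^{(1)}$. If the coefficient of $y^0\omega$ in $\zeta$ is non-zero, then $\alpha[\zeta]\neq0$ in $H_0(U',\Lambda^pW)=k$.
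\end{lemma}
\begin{proof}
Let $\tilde W=k[x]$, so that $\tilde W^{\otimes p}=k[x_1,\dots,x_p]$. Let $R=k[e_1,\dots,e_p]$ be the subring of symmetric polynomials, the $e_i$ being the elementary ones. For $V=\tilde W$ and for $V=W$, the sequence \eqref{bar} consists of graded $R$-modules, where $\deg x_i=1$. The projection $\tilde W\to W$ induces $R$-linear maps between them. The generator $u_j$ acts as
\[
\prod_i(1+c_jx_i)=1+\sum_ic_j^ie_i .
\]
By \eqref{basis}, $\partial\varepsilon_i=e_i$, and the Koszul complex computes $\Tor^R_*(k,-)$.

The map $\Fr$ sends $y^a$ to the class of $e_p^a$ in $S^pV$. For $0<i<p$, the class of $e_i$ is $\binom pi$ times the class of a monomial, so it is zero. Hence $\Fr$ is $R$-linear, if $e_1,\dots,e_{p-1}$ act on $V^{(1)}$ as zero and $e_p$ acts as $y$.

Set $\deg\varepsilon_i=i$ and $\deg y=p$. Then $\alpha$ is homogeneous of degree zero. The module $\Lambda^pW$ lies in degree $p(p-1)/2$, and the Koszul $(p-1)$-chains of this degree are the multiples of the cycle $y^0\omega$. So it is enough to prove that $\alpha[\omega]\neq0$. The cycle $\omega$ lifts to $\tilde W^{(1)}=k[y]=R/(e_1,\dots,e_{p-1})$, where it represents a generator of $\Tor^R_{p-1}(k,k[y])=k$. We claim that the maps
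\[
\Tor^R_{p-1}(k,k[y])\longrightarrow\Tor^R_{p-1}(k,S^p\tilde W)\longrightarrow\Tor^R_0(k,\Lambda^p\tilde W)
\]
are injective.

For the first one, consider the symmetrization $S^p\tilde W\to\tilde W^{\otimes p}$. It sends the class of a monomial to its orbit sum, multiplied by the order of its stabilizer in the symmetric group. This order is divisible by $p$ only for the monomials $e_p^a$. So $Q=S^p\tilde W/\Fr(k[y])$ embeds in $\tilde W^{\otimes p}$ and is torsion-free over $R$. Therefore $\Tor^R_p(k,Q)=\{v\in Q\mid e_1v=\dots=e_pv=0\}$ vanishes, and the first map is injective.

For the second one, let $j\geq2$. Each summand of $B_j(\tilde W)$ is the module of coinvariants of $\tilde W^{\otimes p}$ under a group of order prime to $p$. It is thus a direct summand of the free $R$-module $\tilde W^{\otimes p}$. Hence $\Tor_a^R(k,B_j(\tilde W))=0$ for $a\geq1$, and all the connecting maps involved are injective. The claim follows.

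Finally, $\Lambda^p\tilde W$ is the free $R$-module generated by the Vandermonde determinant, that is, by $1\wedge x\wedge\dots\wedge x^{p-1}$. So $\Tor_0^R(k,\Lambda^p\tilde W)\to\Lambda^pW$ is an isomorphism. By naturality, $\alpha[\omega]\neq0$ for $W$.
\end{proof}

\begin{proposition}\label{criterion}
Let $\fp\mid p$ be a prime of $K$ with ramification index $p$ and residue field $k$. Fix a ring isomorphism $O_K/\fp^p\cong k[x]/(x^p)$, and let $\nu:O_K\to k[x]/(x^p)$ be the projection. Suppose that every element of $U$ is congruent to $1$ modulo $\fp$. Suppose also that $U$ contains elements $u_1,\dots,u_p$ with $\nu(u_j)=1+c_jx$, where the $c_j\in k^*$ are distinct. Then $X(K,U)$ has both properties stated in Theorem \ref{thmC}.
\end{proposition}
\begin{proof}
Choose $w\in p\fp^{-1}\setminus pO_K$. It has $\fp$-adic valuation $p-1$, and its class $\ov w\in\ov L$ is fixed by $U$. Let $U'=\Z^p$ map to $U$ through $u_1,\dots,u_p$. Let $z\in H_p(U,\ov L)$ be the image of the class of $\ov w\,\xi_1\wedge\dots\wedge\xi_p$. It comes from the line $\F_p\ov w$, whose $p$-th exterior power is zero. By naturality, $\alpha(z)=0$.

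The class $\beta z$ is the image of the class of the cycle
\[
\sum_{j=1}^p(-1)^{j-1}\,\frac{(u_j-1)w}{p}\ \xi_1\wedge\dots\wedge\widehat{\xi_j}\wedge\dots\wedge\xi_p .
\]
Take $\varpi\in O_K$ with $\nu(\varpi)=x$, and let $\lambda\in k^*$ be the residue of $\varpi w/p$. The residue of $(u_j-1)w/p$ is $c_j\lambda$.

The map $\nu$ extends to a $k$-linear equivariant map $\ov L\otimes k\to W$. Its Frobenius twist sends an element $b\in L$ with $\nu(b)=\sum b_ix^i$ to $\sum b_i^py^i$. So the cycle above maps to a cycle $\zeta$ with values in $W^{(1)}$, whose constant term in $y$ is
\[
\lambda^p\sum_{j=1}^p(-1)^{j-1}c_j^p\ \xi_1\wedge\dots\wedge\widehat{\xi_j}\wedge\dots\wedge\xi_p=\pm\lambda^p\det(c_j^i)\,\omega .
\]
Indeed, by \eqref{basis}, the sum is the contraction of $\xi_1\wedge\dots\wedge\xi_p$ with the linear form dual to $\varepsilon_p$. Lemma \ref{local} gives $\alpha[\zeta]\neq0$. All of $U$ acts unipotently on $W$, so $H_0(U',\Lambda^pW)=H_0(U,\Lambda^pW)$. Hence $\alpha(\beta z)\neq0$.

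By Lemma \ref{commute}, some differential from total degree $p+1$ to total degree $p$ is non-zero. Thus
\begin{equation}\label{drop}
\dim H_p(X,\F_p)<\sum_{a+q=p}\dim H_a(U,\Lambda^q\ov L).
\end{equation}
By Theorem \ref{thmA}, the isomorphism \eqref{wish} holds at $p$ in degree $p-1$. If it held in degree $p$ as well, the universal coefficient theorem, applied to $X$ and to the Koszul complexes of the $\Lambda^qL$, would give equality in \eqref{drop}.
\end{proof}

\subsection{Construction of the number fields}
We use Dirichlet's theorem for polynomials over a finite field \cite[Theorem 4.8]{Ro}: every invertible residue class modulo a non-constant polynomial contains monic irreducible polynomials of all sufficiently large degrees.

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $k=\F_{p^2}$. Choose distinct $c_1,\dots,c_p\in k^*$, and put $c_j=0$ for $p<j\leq s$. Let $\varphi\in\Z[T]$ be monic, quadratic and irreducible modulo $p$. Fix a ring isomorphism $\nu:\F_p[T]/(\varphi^p)\to k[x]/(x^p)$. Each $T-j$ is invertible in this ring, so there are monic $g_j\in\Z[T]$ of degree $2p$ with
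\[
\nu\big(g_j\cdot(T-j)^2\big)=1+c_jx,\qquad 1\leq j\leq s.
\]
Adding a large multiple of $p$, we make $g_j$ positive on $\R$. The polynomial $P=\prod_j g_j\cdot(T-j)$ is monic and prime to $\varphi$ modulo $p$. Its real roots are $1,\dots,s$, and they are simple.

Fix a prime $\ell\neq p$ and a large integer $n\equiv\deg P\pmod 2$. By Dirichlet's theorem, there is a monic irreducible polynomial of degree $n-2p$ over $\F_p$ which is inverse to $\varphi^p$ modulo $P$. Lift it to a monic $\mu\in\Z[T]$. After adding to $\mu$ a multiple of $p$ of degree less than $\deg P$, we have $(\varphi^p-p)\mu\equiv1$ modulo $(p^2,P)$. There is also a monic irreducible polynomial of degree $n$ over $\F_\ell$ which is congruent to $1$ modulo $P$. By the Chinese remainder theorem, we find a monic $h\in\Z[T]$ of even degree $n-\deg P$ such that, for every integer $b$, the polynomial
\[
f=P\cdot(h+bp^2\ell)+1
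\]
is irreducible modulo $\ell$ and congruent to $(\varphi^p-p)\mu$ modulo $p^2$. Let $K=\Q(\theta)$, with $f(\theta)=0$.

The primes of $\Z[\theta]$ above $p$ are $(p,\varphi(\theta))$ and $(p,\mu(\theta))$. In the local ring at the first one, $\varphi(\theta)^p\equiv p\pmod{p^2}$, so $\varphi(\theta)$ generates the maximal ideal. In the local ring at the second one, $p$ generates the maximal ideal. Both are therefore discrete valuation rings, and $O_K\otimes\Zp=\Z[\theta]\otimes\Zp$. The first gives a prime $\fp$ of ramification index $p$ with $O_K/\fp^p=\F_p[T]/(\varphi^p)$. The second is unramified. Hence $e(K,p)=p$.

Now let $b\to+\infty$. Then $h+bp^2\ell\to+\infty$ uniformly on $\R$. So, for large $b$, the real roots of $f$ lie in any prescribed small intervals around $1,\dots,s$. On these intervals $f/(bp^2\ell)$ converges to $P$ in the $C^1$ topology. Thus $f$ has exactly $s$ real roots $\theta_1,\dots,\theta_s$, and $\theta_i\to i$. As $n>s$, the field $K$ also has complex places.

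The equation $f(\theta)=0$ shows that $P(\theta)$ is a unit. Hence the elements
\[
u_j=g_j(\theta)(\theta-j)^2,\qquad 1\leq j\leq s,
\]
are totally positive units. In the matrix $(\log\sigma_i(u_j))_{i,j\leq s}$, the diagonal entries tend to $-\infty$ and the others stay bounded. For large $b$ it is invertible, so the $u_j$ generate an admissible group $U$. Since $\nu(u_j)=1+c_jx$, Proposition \ref{criterion} applies.
\end{proof}

\section{Applications and Examples}

We begin with rank one local systems. For $k=\C$, the next statement gives the twisted Betti numbers of \cite{IO}.

\begin{corollary}\label{twisted}
Let $k$ be an algebraically closed field whose characteristic does not divide $d_K$. Let $\ov\sigma_1,\dots,\ov\sigma_n$ be the ring homomorphisms $O_K\to k$, and $\ov\sigma_I$ their products. For every character $\rho:U\to k^*$,
\[
\dim H^l(X,k_\rho)=\sum_{I,\ \ov\sigma_I|_U=\rho}\binom s{l-|I|}.
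\]
\end{corollary}
\begin{proof}
Theorem \ref{thmA} applies, with $p$ the characteristic of $k$ or, in characteristic zero, any prime larger than $s$. The module $\Hom(\Lambda^qO_K,k_\rho)$ is the sum of the characters $\rho\,\ov\sigma_I^{-1}$ with $|I|=q$. A non-trivial character of $U$ has no cohomology, and the trivial one has cohomology of dimension $\binom sa$ in degree $a$.
\end{proof}

\begin{example}
Let $K=\Q(\theta)$ with $\theta^4=\theta+1$. It has signature $(2,1)$ and discriminant $-283$, which is squarefree. Let $U$ be the group of all totally positive units, so that $\theta^2\in U$. We claim that $\sigma_I(\theta^2)-1$ is a unit whenever $0<|I|<4$.

For $|I|=1$ or $3$, this holds because $\theta\pm1$ are units. For $|I|=2$, denote the conjugates of $\theta$ by $\theta_i$. Their product is $-1$, so $(\theta_1\theta_2)^2-1=\theta_1\theta_2(\theta_1\theta_2+\theta_3\theta_4)$. The last factor is a root of the resolvent $T^3+4T-1$, hence a unit. By Theorem \ref{thmB}, $X(K,U)$ has the integral homology of $S^1\times S^1\times S^4$.
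\end{example}

For surfaces $s=1$, so \eqref{wish} always holds. It already fails for a threefold.

\begin{example}
Let $g=T^2-T+1$, and let $\theta$ be a root of
\[
f=g^2+6g-6=T^4-2T^3+9T^2-8T+1 .
\]
The element $\varpi=g(\theta)$ satisfies an Eisenstein equation at $2$, and $g$ is irreducible modulo $2$. So $K=\Q(\theta)$ is quartic, and $2O_K=\fp^2$ with residue field $\F_4$ and uniformizer $\varpi$. Since $\theta(1-\theta)=4\pm\sqrt{15}$, the polynomial $f$ has exactly two real roots. They are $a$ and $1-a$, with $0<a<1/2$. As $f(0)=f(1)=1$, the elements
\[
u_1=\theta^3=-1+(1+\theta)\varpi,\qquad u_2=(1-\theta)^3=-1+(2-\theta)\varpi
\]
are totally positive units. They generate an admissible group $U$, because $(\log a)^2\neq(\log(1-a))^2$. Proposition \ref{criterion} applies with $c_1=1+\ov\theta$ and $c_2=\ov\theta$. Hence \eqref{wish} fails for $H_2$ of the threefold $X(K,U)$.
\end{example}

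Such failures disappear on a finite cover.

\begin{proposition}\label{virtual}
Every admissible group $U$ has a subgroup $U_0$ of finite index such that $X(K,U_1)$ splits over $\Z$ for all subgroups $U_1\subset U_0$ of finite index.
\end{proposition}
\begin{proof}
Splittings restrict to subgroups, so we may argue by descending induction on $q$. Suppose that $\tau_{\geq q+1}C$ splits over a subgroup $U'$ of finite index, and consider the class $\delta_q$ of \eqref{obstr}. By Theorem \ref{thmA}, $C\otimes\Q$ splits, so $\delta_q$ is killed by some integer $N\geq1$. Each of its components is therefore the Bockstein of a class in a group $H^r(U',M)$, with $r\geq1$ and $M$ a finite module killed by $N$. Pass to a subgroup of finite index acting trivially on $M$, and then to its subgroup of $N$-th powers. The second restriction acts on $H^r=\Hom(\Lambda^r\Z^s,M)$ as multiplication by $N^r$, so it is zero. Hence $\tau_{\geq q}C$ splits over a subgroup of finite index.
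\end{proof}

Our last application concerns the covers $X_m=X(K,U^m)$, where $U^m$ is the group of $m$-th powers. Let $h$ be the absolute logarithmic Weil height. If $\sigma_I(U)$ has rank one, let $\gamma_I\in\sigma_I(U)$ be a generator modulo torsion.

\begin{proposition}\label{growth}
As $m\to\infty$ through the multiples of the number of roots of unity in $\tilde K$,
\[
\frac1m\log|\Tors H_l(X_m,\Z)|\longrightarrow\sum_{I,\ \operatorname{rank}\sigma_I(U)=1}\binom{s-1}{l-|I|}\,h(\gamma_I).
\]
In particular, for $s\geq2$ the torsion of $H_1(X_m,\Z)$ grows subexponentially in $m$.
\end{proposition}
\begin{proof}
For these $m$, the character $\sigma_I$ is trivial on $U^m$ exactly when $\sigma_I(U)$ is finite. For the other $I$, put $N_I(m)=|O_I/J_I(U^m)|$. We claim that
\begin{equation}\label{asym}
\log|\Tors H_l(X_m,\Z)|=\sum_{[I],\ \sigma_I(U)\text{ infinite}}\binom{s-1}{l-|I|}\log N_I(m)+O(\log m).
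\end{equation}
By Theorem \ref{thmB}, it suffices to show that any fixed prime $p$ contributes $O(\log m)$ to each side.

Let $\gamma$ be a unit of infinite order. The valuation of $\gamma^m-1$ at a prime above $p$ is $O(1+v_p(m))$, as one sees from the $p$-adic logarithm. So the $p$-part of $N_I(m)$ is at most $m^{O(1)}$.

On the left side, the spectral sequence degenerates over $\Q$, so all its differentials have finite image. Hence the order of the $p$-primary torsion of $H_l(X_m,\Z)$ is at most the product of the corresponding orders for the groups $H_a(U^m,\Lambda^qO_K)$, $a+q=l$. Now $\Lambda^qO_K$ has finite index in the lattice $M_q=\mathcal O_q\cdot\Lambda^qO_K$, and the homology groups of $U^m$ with values in the finite quotient have bounded order. So we may replace $\Lambda^qO_K$ by $M_q$, at the cost of a bounded factor. As in the proof of Theorem \ref{thmB}, the $p$-primary torsion of $H_a(U^m,M_q)$ is a sum of a bounded number of $p$-parts of groups $O_I/J_I(U^m)$. This proves \eqref{asym}.

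Suppose that $\sigma_I(U)$ contains multiplicatively independent elements $\gamma,\gamma'$. By Corvaja and Zannier \cite[Corollary 1 and (1.3)]{CZ}, the ideal $(\gamma^m-1,\gamma'^m-1)$ has norm $e^{o(m)}$. So $\log N_I(m)=o(m)$.

If $\sigma_I(U)$ has rank one, then $J_I(U^m)=(\gamma_I^m-1)$. By a theorem of Gelfond \cite{Ge}, $\log|\gamma^m-1|=o(m)$ for every algebraic number $\gamma$ of modulus one which is not a root of unity. Summing over the embeddings of $K_I$, we obtain $\log N_I(m)=m[K_I:\Q]h(\gamma_I)+o(m)$. Since $[I]$ has $[K_I:\Q]$ elements, the formula follows.

For $l=1$, only the sets with $|I|=1$ can contribute, and for them $\sigma_I(U)$ has rank $s$.
\end{proof}

\begin{example}
Consider the threefold studied in \cite{PBR}, with $K=\Q(w)$, $w=\sqrt[4]2$, and $U=\langle w^2-1,(1+w)^2\rangle$. We label the embeddings by the conjugates of $w$. The group $\sigma_I(U)$ has rank two if $|I|=1$ or $3$, and rank one if $|I|=2$. For $I=\{w,-w\}$ and its conjugate, $h(\gamma_I)=\log(1+\sqrt2)$. For the four conjugates of $I=\{w,iw\}$, we have $\sigma_I(w^2-1)=-1$, and $\gamma_I$ is conjugate to $(1+w)^2(1+iw)^2$. Its height is $\log(1+w)+\frac12\log(1+\sqrt2)$. Therefore, as $m\to\infty$ through the multiples of $8$,
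\[
\frac1m\log|\Tors H_l(X_m,\Z)|\longrightarrow 4\log\big((1+\sqrt2)(1+\sqrt[4]2)\big)\qquad\text{for }l=2,3,
\]
and the limit is zero in all other degrees.
\end{example}

\end{document}
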